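\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremst}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sca}[2]{\langle #1, #2\rangle}
\newcommand{\nr}[1]{\lVert #1\rVert}

\begin{document}

\title[Stability of optimal transport by restriction to segments]{Quantitative stability of optimal transport maps by restriction to segments}
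\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives an elementary proof of the theorem of Delalande and M\'erigot on the H\"older dependence of Brenier potentials and maps on the target measure. The source density is bounded above and below on a convex body, and the targets have a bounded moment of order $p>d$. The estimates on potentials and on maps are both obtained by integrating one inequality on segments, which is proved by shifting a monotone function. Nothing is regularized, and neither the Brascamp--Lieb nor the Pr\'ekopa--Leindler inequality is used. For the maps, the proof also yields the improved exponents found in recent work.
\end{abstract}

\maketitle

\section{Introduction}

For $r\geq1$, the Wasserstein distance between two probability measures $\mu,\nu$ on $\R^d$ is
\[
\W_r(\mu,\nu)=\Big(\min_\gamma\int|x-y|^r\dd\gamma(x,y)\Big)^{1/r},
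\]
where $\gamma$ runs over the couplings of $\mu$ and $\nu$. Put $M_p(\mu)=\int|y|^p\dd\mu(y)$, and let $\Prob_2(\R^d)$ consist of the probability measures with $M_2(\mu)<+\infty$. Suppose that $\rho\in\Prob_2(\R^d)$ has a density. Brenier's theorem \cite{Brenier} states that every $\mu\in\Prob_2(\R^d)$ is the image of $\rho$ under the gradient of a convex function, that this gradient is unique $\rho$-almost everywhere, and that it induces the optimal coupling for $r=2$. We are interested in how the function and its gradient vary with $\mu$.

\begin{definition}[Potentials and maps]\label{def:main}
Throughout, $\X\subset\R^d$ is a compact convex set with interior $\Omega$ and diameter $D$, and $\rho$ is a probability density on $\X$ with $0<m_\rho\leq\rho\leq M_\rho<+\infty$. To $\mu\in\Prob_2(\R^d)$ we attach:
\begin{itemize}
\item the \emph{Brenier potential} $\phi_\mu:\Omega\to\R$, which is the convex function such that $(\nabla\phi_\mu)_\#\rho=\mu$ and $\int\phi_\mu\dd\rho=0$;
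\item the \emph{Brenier map} $T_\mu=\nabla\phi_\mu$, for which we fix a Borel representative with $T_\mu(x)\in\partial\phi_\mu(x)$ at \emph{every} $x\in\Omega$, for instance the subgradient of least norm;
\item the \emph{dual potential} $\psi_\mu(y)=\sup_{x\in\Omega}\big(\sca{x}{y}-\phi_\mu(x)\big)$, $y\in\R^d$.
\end{itemize}
\end{definition}

The boundary of $\X$ is negligible. The normalization makes sense because $\phi_\mu\in\Lp^2(\rho)$, by the Poincar\'e--Wirtinger inequality. The dual potential is finite because $\Omega$ is bounded and $\phi_\mu$ has an affine minorant.

\subsection*{Linearized optimal transport}
Sending $\mu$ to $T_\mu$ places $\Prob_2(\R^d)$ inside a Hilbert space, where linear methods of data analysis become available \cite{LOT}. Since $(T_\mu,T_\nu)_\#\rho$ couples $\mu$ with $\nu$, one always has
\[
\W_2(\mu,\nu)\leq\nr{T_\mu-T_\nu}_{\Lp^2(\rho)}.
\]
The embedding is therefore bi-H\"older on any class of targets for which the right-hand side is bounded by a power of $\W_1(\mu,\nu)\leq \W_2(\mu,\nu)$.

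\subsection*{Existing results}
The first such bounds required one of the maps to be Lipschitz \cite{Gigli}, or the targets to lie in a compact set \cite{Berman,MDC}. Our subject is the main theorem of \cite{DM}, which allows unbounded targets. Subscripts on a constant $C$ list the quantities on which it depends.

\begin{theoremst}[Delalande, M\'erigot]
Let $p>d$ with $p\geq4$, and let $M_p(\mu),M_p(\nu)\leq M_p<+\infty$. Then
\begin{align*}
\nr{\phi_\mu-\phi_\nu}_{\Lp^2(\rho)}&\leq C_{d,p,\X,\rho,M_p}\W_1(\mu,\nu)^{1/2},\\
\nr{T_\mu-T_\nu}_{\Lp^2(\rho)}&\leq C_{d,p,\X,\rho,M_p}\W_1(\mu,\nu)^{\frac{p}{6p+16d}}.
\end{align*}
For targets supported in a compact set $\Y$, the second bound holds with exponent $1/6$ and a constant $C_{d,\X,\Y,\rho}$.
\end{theoremst}

In \cite{DM}, the estimate on potentials comes from the Brascamp--Lieb inequality, an approximation scheme involving Caffarelli's regularity theory, and Morrey's inequality. Later proofs apply the Pr\'ekopa--Leindler inequality to an entropic regularization of the problem and then remove the regularization \cite{Del,MT,Let}; a heat kernel regularization is used in \cite{HZ1}. For several classes of log-concave sources, the potentials are now known to be Lipschitz with respect to $\W_2$ \cite{OpenAI,LM,Ruan2}. Those results do not cover a density that is only bounded above and below.

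The estimate on maps is deduced in \cite{DM} from the one on potentials, through an interpolation inequality for convex functions. M\'erigot \cite{Mer} found a direct route, based on the bounds of \cite{CDM} for the set where a convex function is nearly singular. We quote his result from the accounts in \cite{Ruan1,WW}.

\begin{theoremst}[M\'erigot]
For a bounded source density with compact support, and for targets in a fixed compact set, $\nr{T_\mu-T_\nu}_{\Lp^2(\rho)}\leq C\,\W_1(\mu,\nu)^{1/4}$.
\end{theoremst}

Ford \cite{Ford} extended this to more general sources and to plans. Ruan \cite{Ruan1} and Wang and Wang \cite{WW} treated targets with a moment of order $p>2$, using proximal maps or Moreau envelopes together with a Lipschitz truncation of the potential. The exponent $\frac{p-2}{4p-2}$ below appears, for $\W_2$, in \cite[Theorem 2]{WW}. These works on maps require less of the source than we do. In a sub-Riemannian setting, Han and Zhu \cite{HZ2} control both maps and potentials by one concavity gap.

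\subsection*{Contributions}
We derive all three estimates of Delalande and M\'erigot, in the following stronger form, from a single one-dimensional inequality.

\begin{theoremst}[Theorems \ref{th:pot}, \ref{th:compact} and \ref{th:moments}]
Let $\X$ and $\rho$ be as in Definition~\ref{def:main}, and let $\mu,\nu\in\Prob_2(\R^d)$ satisfy $M_p(\mu),M_p(\nu)\leq M_p<+\infty$. Then
\begin{align*}
\nr{\phi_\mu-\phi_\nu}_{\Lp^2(\rho)}&\leq C_{d,p,\X,\rho,M_p}\W_1(\mu,\nu)^{1/2}&&\text{if }p>d,\\
\nr{T_\mu-T_\nu}_{\Lp^2(\rho)}&\leq C_{d,p,\X,\rho,M_p}\W_1(\mu,\nu)^{\frac{p-2}{4p-2}}&&\text{if }p>2.
\end{align*}
For targets supported in a compact set $\Y$,
\[
\nr{T_\mu-T_\nu}_{\Lp^2(\rho)}\leq C_{d,\X,\Y,\rho}\W_1(\mu,\nu)^{1/4}.
\]
\end{theoremst}

\begin{remark}[Comparison of exponents]
This contains the theorem of Delalande and M\'erigot. Indeed, $\W_1(\mu,\nu)$ is at most $2M_p^{1/p}$, and at most $\operatorname{diam}(\Y)$ in the compact case, so an exponent can be lowered at the cost of changing the constant. Moreover $\frac14>\frac16$, and $\frac{p-2}{4p-2}>\frac{p}{6p+16d}$ for $p\geq4$, since
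\[
(p-2)(6p+16d)-p(4p-2)\geq 2p^2+6p-32>0.
\]
\end{remark}

\begin{remark}[Origin of the ingredients]
The contribution of this note is the proof, not the exponents. The pairing $\int(\psi_\mu-\psi_\nu)\dd(\nu-\mu)$ and its bound by $\W_1$ are taken from \cite{DM}, where restriction to lines also appears, in the proof of the interpolation inequality. The pointwise bound in Lemma~\ref{lem:gap} is a form of Fitzpatrick's inequality \cite{Fitz}, which Carlier \cite{Carlier} applied to optimal transport. Weighing a duality gap against the oscillation of a gradient at a small scale is the strategy of \cite{Mer,Ruan1}, and large slopes are also cut off in \cite{DM,Ruan1,WW}. The polar integration \eqref{eq:polar} is classical \cite[Lemma 7.16]{GT}. What is new, to our knowledge, is to choose the scale separately on each segment. This makes the estimate on potentials as elementary as the one on maps.
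\end{remark}

We prove the inequality on segments in \S\ref{sec:segment}. Integrating it over pairs of endpoints gives the stability of potentials (\S\ref{sec:pot}), and integrating it over parallel lines gives the stability of maps (\S\ref{sec:maps}). Once the objects of Definition~\ref{def:main} are given, the only tools are subgradients, Fubini's theorem and H\"older's inequality. None of the remarks in these sections is used in the proof.

\section{Coercivity of the duality gap along segments}\label{sec:segment}

Fix $\mu_0,\mu_1\in\Prob_2(\R^d)$, let $\phi_k,T_k,\psi_k$ be the potentials and maps attached to $\mu_k$, and set
\[
u=\phi_1-\phi_0,\qquad v=\psi_0-\psi_1,\qquad G=v\circ T_1-v\circ T_0,\qquad H=|T_0|+|T_1|.
\]
We call $G$ the \emph{duality gap}, and we extend it by zero outside $\Omega$. Integrals over segments and lines are taken with respect to length.

For a unit vector $e$, the number $\sca{T_k(x+se)}{e}$ is a subgradient at $s$ of the convex function $s\mapsto\phi_k(x+se)$. Consequently, along every segment of $\Omega$ with direction $e$, the function $\sca{T_k}{e}$ is nondecreasing, and its integrals are the increments of $\phi_k$.

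\begin{theorem}[Inequality on segments]\label{th:segment}
Let $S\subset\Omega$ be a segment, with or without its endpoints, directed by a unit vector $e$. If $|\sca{T_0}{e}|\leq R$ and $|\sca{T_1}{e}|\leq R$ on $S$, then
\begin{equation}\label{eq:segment}
\Big(\int_S|\sca{T_1-T_0}{e}|\Big)^2\leq16R\int_SG.
\end{equation}
\end{theorem}

We first show that $G$ is small on average and that it measures the failure of monotonicity between $T_0$ and $T_1$.

\begin{lemma}\label{lem:gap}
For all $x,z\in\Omega$,
\begin{equation}\label{eq:cross}
\sca{T_1(x)-T_0(z)}{z-x}\leq G(x).
\end{equation}
In particular $G\geq0$. Moreover,
\begin{equation}\label{eq:mean}
\int_\Omega G\dd x\leq\frac1{m_\rho}\int G\dd\rho\leq\frac{2D}{m_\rho}\W_1(\mu_0,\mu_1).
\end{equation}
\end{lemma}

\begin{proof}
We have $\psi_k(y)\geq\sca{z}{y}-\phi_k(z)$ for all $y\in\R^d$ and $z\in\Omega$, with equality when $y=T_k(z)$. Hence
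\begin{equation}\label{eq:fenchel}
\begin{aligned}
v(T_1(x))&\geq\sca{T_1(x)}{z-x}+\phi_1(x)-\phi_0(z),\\
v(T_0(x))&\leq\phi_1(x)-\phi_0(x).
\end{aligned}
\end{equation}
Subtracting, and using $\phi_0(x)-\phi_0(z)\geq\sca{T_0(z)}{x-z}$, we get \eqref{eq:cross}. Taking $z=x$ shows that $G\geq0$.

For a fixed $x_0\in\Omega$, each $\psi_k-\sca{x_0}{\cdot}$ is a finite-valued supremum of $D$-Lipschitz functions. So $v$ is $2D$-Lipschitz, and
\[
\int G\dd\rho=\int v\dd\mu_1-\int v\dd\mu_0\leq2D\,\W_1(\mu_0,\mu_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:segment}]
Write $S=\{x+se: s\in I\}$, where $I$ is an interval with endpoints $\alpha\leq\beta$. Let $a(s)$, $b(s)$ and $g(s)$ be the values of $\sca{T_0}{e}$, $\sca{T_1}{e}$ and $G$ at $x+se$. Extend $a$ to a nondecreasing function on $\R$, equal to $-R$ on the left of $I$ and to $R$ on the right of $I$. For $s\in I$ and $h>0$,
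\[
a(s-h)-\frac{g(s)}h\leq b(s)\leq a(s+h)+\frac{g(s)}h.
\]
Indeed, each of these two inequalities is an instance of \eqref{eq:cross} if the shifted point $s\pm h$ lies in $I$, and follows from $|b|\leq R$ and $g\geq0$ if it does not. Since $a(s)$ lies between $a(s-h)$ and $a(s+h)$, we obtain
\[
|b(s)-a(s)|\leq a(s+h)-a(s-h)+\frac{g(s)}h.
\]
On integrating over $I$, the shifted terms telescope:
\[
\int_I|b-a|\leq\int_{\beta-h}^{\beta+h}a-\int_{\alpha-h}^{\alpha+h}a+\frac1h\int_Ig\leq4Rh+\frac1h\int_Ig.
\]
The infimum of the right-hand side over $h>0$ is $4(R\int_Ig)^{1/2}$.
\end{proof}

\begin{remark}[One scale per segment]
A single $h$ for all lines would only bound $T_1-T_0$ in $\Lp^1$. The Sobolev inequality then controls $u$ in $\Lp^{d/(d-1)}$, which falls short of $\Lp^2$ when $d\geq3$. Choosing $h$ on each segment produces the square in \eqref{eq:segment} before any integration over segments takes place.
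\end{remark}

\section{Stability of Brenier potentials}\label{sec:pot}

Since $T_k$ sends $\rho$ to $\mu_k$, a moment bound $M_p(\mu_0),M_p(\mu_1)\leq M_p$ gives
\begin{equation}\label{eq:H}
\nr{H}_{\Lp^p(\rho)}\leq2M_p^{1/p}.
\end{equation}
By monotonicity, the slopes on a segment are controlled by the values of $H$ at its two ends, so nothing more than \eqref{eq:H} is needed.

\begin{theorem}[Stability of potentials]\label{th:pot}
If $p>d$ and $M_p(\mu_0),M_p(\mu_1)\leq M_p$, then
\[
\nr{\phi_1-\phi_0}_{\Lp^2(\rho)}^2\leq C_{d,p,\X,\rho}\,M_p^{1/p}\,\W_1(\mu_0,\mu_1).
\]
\end{theorem}

\begin{proof}
Take distinct points $x,z\in\Omega$ and put $e=(z-x)/|z-x|$. The functions $\sca{T_k}{e}$ are monotone on $[x,z]$, so they are bounded there in absolute value by $H(x)+H(z)$. As $u(z)-u(x)=\int_{[x,z]}\sca{T_1-T_0}{e}$, Theorem~\ref{th:segment} gives
\begin{equation}\label{eq:twopoint}
|u(z)-u(x)|^2\leq16\,\big(H(x)+H(z)\big)\int_{[x,z]}G.
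\end{equation}
We integrate against $\rho\otimes\rho$. Using $\int u\dd\rho=0$ and the symmetry between $x$ and $z$, we find
\begin{align*}
\nr{u}_{\Lp^2(\rho)}^2&=\frac12\iint|u(z)-u(x)|^2\dd\rho(z)\dd\rho(x)\\
&\leq16M_\rho\int_\Omega H(x)\int_\Omega\Big(\int_{[x,z]}G\Big)\dd z\dd\rho(x).
\end{align*}
In polar coordinates $z=x+r\theta$, with $r\leq D$,
\begin{equation}\label{eq:polar}
\begin{aligned}
\int_\Omega\Big(\int_{[x,z]}G\Big)\dd z
&\leq\int_0^Dr^{d-1}\dd r\int_{\Sph^{d-1}}\int_0^\infty G(x+s\theta)\dd s\dd\theta\\
&=\frac{D^d}{d}\int_\Omega\frac{G(w)}{|w-x|^{d-1}}\dd w.
\end{aligned}
\end{equation}
Therefore
\[
\nr{u}_{\Lp^2(\rho)}^2\leq\frac{16M_\rho D^d}{d}\int_\Omega G(w)\Big(\int_\Omega\frac{H(x)}{|w-x|^{d-1}}\dd\rho(x)\Big)\dd w.
\]
By H\"older's inequality with $q=p/(p-1)$, the inner integral is at most
\[
\nr{H}_{\Lp^p(\rho)}\Big(M_\rho\int_{B(0,D)}|y|^{-(d-1)q}\dd y\Big)^{1/q}.
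\]
The last factor is finite, because $p>d$ is equivalent to $(d-1)q<d$. We conclude with \eqref{eq:H} and \eqref{eq:mean}.
\end{proof}

\begin{remark}[Bounded potentials]
The same argument recovers the strong convexity estimate \cite[Theorem 2.1]{DM}, with a constant that also depends on $\X$. Replace the moment bound by the assumption that $\phi_0$ and $\phi_1$ have oscillation at most $\omega$. In \eqref{eq:twopoint} one may use $H_e=|\sca{T_0}{e}|+|\sca{T_1}{e}|$ instead of $H$. The total variation of a convex function on an interval is at most twice its oscillation, so $H_e$ has integral at most $4\omega$ on every chord parallel to $e$. Polar coordinates and Fubini's theorem then give
\[
\nr{u}_{\Lp^2(\rho)}^2\leq\frac{16M_\rho^2D^d}{d}\int_{\Sph^{d-1}}\int_\Omega H_e(x)\Big(\int_{x+\R e}G\Big)\dd x\dd e\leq C_{d,\X,\rho}\,\omega\int G\dd\rho.
\]
By \eqref{eq:fenchel} with $z=x$, we have $v\circ T_0\leq u\leq v\circ T_1$, so $|v\circ T_k-u|\leq G$. Also $G\leq2\omega$, since $\inf u\leq v\leq\sup u$. Hence, for $k=0,1$,
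\[
\int v^2\dd\mu_k\leq2\nr{u}_{\Lp^2(\rho)}^2+4\omega\int G\dd\rho\leq C'_{d,\X,\rho}\,\omega\int(\psi_0-\psi_1)\dd(\mu_1-\mu_0).
\]
\end{remark}

\section{Stability of Brenier maps}\label{sec:maps}

Both estimates on maps follow from the next proposition, which does not use \S\ref{sec:pot}.

\begin{proposition}\label{prop:maps}
Let $K=12\,d\,M_\rho(D^d/m_\rho)^{1/2}$. For every $R>0$,
\[
\nr{T_1-T_0}_{\Lp^2(\rho)}^2\leq KR^{3/2}\,\W_1(\mu_0,\mu_1)^{1/2}+\int_{\{H>R\}}H^2\dd\rho.
\]
\end{proposition}

\begin{theorem}[Stability of maps, compact case]\label{th:compact}
If $\mu_0$ and $\mu_1$ are supported in $B(0,R_\Y)$, then
\[
\nr{T_1-T_0}_{\Lp^2(\rho)}\leq K^{1/2}(2R_\Y)^{3/4}\,\W_1(\mu_0,\mu_1)^{1/4}.
\]
\end{theorem}

\begin{proof}
Take $R=2R_\Y$ in Proposition~\ref{prop:maps}, so that $H\leq R$ almost everywhere.
\end{proof}

\begin{theorem}[Stability of maps under a moment bound]\label{th:moments}
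If $p>2$ and $M_p(\mu_0),M_p(\mu_1)\leq M_p$, then
\[
\nr{T_1-T_0}_{\Lp^2(\rho)}\leq(K+2^pM_p)^{1/2}\,\W_1(\mu_0,\mu_1)^{\frac{p-2}{4p-2}}.
\]
\end{theorem}

\begin{proof}
We may assume that $\delta=\W_1(\mu_0,\mu_1)>0$. By \eqref{eq:H}, the last term in Proposition~\ref{prop:maps} is at most $2^pM_pR^{2-p}$. Take $R=\delta^{-1/(2p-1)}$, for which $R^{3/2}\delta^{1/2}=R^{2-p}=\delta^{(p-2)/(2p-1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:maps}]
Fix a unit vector $e$, and let
\[
A=\{x\in\Omega:\ |\sca{T_0(x)}{e}|\leq R\text{ and }|\sca{T_1(x)}{e}|\leq R\}.
\]
By monotonicity, $A$ meets each line $y+\R e$ in a segment, possibly empty, to which Theorem~\ref{th:segment} applies. The projection $P$ of $\Omega$ on $e^\perp$ lies in a cube of side $D$, so its $(d-1)$-dimensional measure is at most $D^{d-1}$. (For $d=1$, it is a point of mass one.) Fubini's theorem and the Cauchy--Schwarz inequality give
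\[
\int_A|\sca{T_1-T_0}{e}|\dd x\leq4\int_P\Big(R\int_{y+\R e}G\Big)^{1/2}\dd y\leq4\Big(RD^{d-1}\int_\Omega G\dd x\Big)^{1/2}.
\]
On $A$ we have $|\sca{T_1-T_0}{e}|\leq2R$, and on $\Omega\setminus A$ we have $H>R$. Using \eqref{eq:mean} and $8\sqrt2\leq12$, we deduce that
\[
\int\sca{T_1-T_0}{e}^2\dd\rho\leq\frac Kd\,R^{3/2}\,\W_1(\mu_0,\mu_1)^{1/2}+\int_{\{H>R\}}\sca{T_1-T_0}{e}^2\dd\rho.
\]
It remains to sum over an orthonormal basis and to use $|T_1-T_0|\leq H$.
\end{proof}

\begin{remark}[H\"older potentials]
The variant \cite[Theorem 4.3]{DM} assumes a bound on fourth moments and that the $\phi_k$ are $\alpha$-H\"older with constant $L$, where $0<\alpha<1$. It gives the exponent $\frac1{2(11-8\alpha)}$, and it also follows from Theorem~\ref{th:moments}. If $\alpha\leq\frac{15}{16}$, the exponent $\frac17$ obtained for $p=4$ suffices. Suppose that $\alpha>\frac{15}{16}$. On a chord of $\Omega$ with direction $e$, convexity gives $|\sca{T_k}{e}|\leq Lr^{\alpha-1}$, where $r$ is the distance to the nearer endpoint. As $5(1-\alpha)<1$, Fubini's theorem bounds $M_5(\mu_k)$ in terms of $d,\X,\rho,\alpha$ and $L$. The choice $p=5$ then gives the exponent $\frac16>\frac1{2(11-8\alpha)}$.
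\end{remark}

\end{document}
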